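# Rational double points on Enriques surfaces without a computer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shimada showed by machine computation that the ADE-configurations of roots in the Enriques lattice fall into 184 classes, and that Enriques surfaces with a contracted ADE-configuration fall into 265 strong equivalence classes. We prove both theorems by hand, using a few moves on the $E_{10}$ diagram and linear algebra over $\mathbb F_2$.

## 1. Introduction

All surfaces are complex.

The smooth rational curves on an Enriques surface cut out its nef cone and govern its automorphism group [N3]. Hwang–Keum–Ohashi [HKO] and Schütt [Sc] determined the contractible configurations of the maximal rank 9. Shimada [Sh] classified those of every rank, together with the way they lift to the K3 cover.

Shimada's proof is a machine computation. It runs Borcherds' method on the 1021 faces of the Vinberg chamber to find generators of stabilizers, which are in general infinite. It then enumerates the overlattices of 184 lattices of rank up to 19, sorts them into orbits, and applies a genus test to each orbit. Later work [BS, BG] quotes the result, and we know of no other proof. In this paper we give a proof that needs none of these computations.

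Let $L=L_{10}$ be the even unimodular lattice of signature $(1,9)$, and $\mathrm O^+(L)$ the group of isometries preserving a positive cone. A *root* is a vector of square $-2$. The lattice $L$ has a basis of roots whose diagram $E_{10}$ is the chain $2-3-\cdots-10$ with a vertex $1$ attached to $4$.

An *ADE-configuration* is a non-empty set $\Phi$ of roots whose diagram is a disjoint union of diagrams of type $A$, $D$, $E$. We write $R$ for the lattice it spans, $P=(R\otimes\mathbb Q)\cap L$ for the primitive closure, and $\tau$ for the ADE-type.

**Theorem 1.1** (Shimada).

1. *$P$ is a root lattice, and $(\tau(R),\tau(P))$ is a complete invariant of $\Phi$ under $\mathrm O^+(L)$.*
2. *A pair $(t,t')$ occurs if and only if $t$ has rank less than 10, the root lattice of type $t'$ is an overlattice of that of type $t$, and $t'$ is a subdiagram of $E_{10}$.*

*There are 184 such pairs, of which 86 have $R=P$.*

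We shall see that if $R\ne P$, then
$$P=P_0\oplus R_1,\qquad R=R_0\oplus R_1,$$
where $P_0$ is irreducible of type $D$ or $E$, and all components of $R_1$ have type $A$.

An *RDP-Enriques surface* $(Y,\rho)$ is an Enriques surface $Y$ with a contraction $\rho\colon Y\to\overline Y$ onto a surface with rational double points. We assume that $\rho$ contracts at least one curve. The contracted curves form an ADE-configuration $\Phi_\rho$ in the numerical lattice $S_Y\cong L$.

Let $\pi\colon X\to Y$ be the K3 cover. Let $M_\rho\subset S_X$ be spanned by $\pi^*S_Y$ and the curves contracted by $\rho\pi$. Let $\overline M_\rho$ be its primitive closure, and put $Q=\overline M_\rho/M_\rho$.

**Definition 1.2** ([Sh]). Two RDP-Enriques surfaces are *strongly equivalent* if some isometry $\overline M_\rho\to\overline M_{\rho'}$ carries $\pi^*S_Y$ onto $\pi'^*S_{Y'}$, and the induced isometry $S_Y\to S_{Y'}$ matches the positive cones and carries $\Phi_\rho$ onto $\Phi_{\rho'}$.

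**Theorem 1.3** (Shimada). *There are exactly 265 strong equivalence classes.*

1. *Each of the 86 pairs with $R=P$ carries one class with $Q=0$. Eight of them carry one further class. It has $Q=\mathbb Z/5$ for $2A_4$, and $Q=\mathbb Z/3$ for*
$$3A_2,\quad A_2+A_5,\quad A_8,\quad A_1+3A_2,\quad A_1+A_2+A_5,\quad A_1+A_8,\quad A_2+E_6 .$$
2. *The remaining 171 classes have $R\neq P$ and are listed in Table 1.*

The table gives $Q$ once for each class. For example, $22$ means $(\mathbb Z/2)^2$ and $42$ means $\mathbb Z/4\times\mathbb Z/2$. A dash marks a pair that occurs in $L$ but on no surface, and a blank means that there is no such pair. The auxiliary numbers $c$ and $\delta$ are defined in §3.2 and §5.2.

**Table 1.** The classes with $R\ne P$.

| $P_0$ | $R_0$ | $c$ | $\delta$ | $R_1=0$ | $A_1$ | $A_2$ | $2A_1$ or $A_3$ | $A_1+A_2$ or $A_4$ |
|---|---|---|---|---|---|---|---|---|
| $D_4$ | $4A_1$ | 1 | 2 | 0,2 | 0,2 | 0,2 | 0,2 | 0 |
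| $D_5$ | $2A_1+A_3$ | 1 | 2 | 0,2 | 0,2 | 0,2 | 0,2 | 0 |
| $E_6$ | $A_1+A_5$ | 1 | 2 | 0,2 | 0,2 | 0,2,3,6 | 0,2 | |
| | $3A_2$ | 0 | | 0 | 0 | 0,3 | 0 | |
| $D_6$ | $2A_1+D_4$ | 1 | 1 | 0,2 | 0,2 | 0 | | |
| | $2A_3$ | 1 | 2 | 0,2,2 | 0,2,2,4 | 0,2 | | |
| | $6A_1$ | 2 | 1 | 2,22 | 2 | – | | |
| $E_7$ | $A_2+A_5$ | 0 | | 0 | 0 | 0,3 | | |
| | $A_1+D_6$ | 1 | 1 | 0,2 | 0,2 | 0 | | |
| | $A_1+2A_3$ | 1 | 1 | 0,2 | 0,2,4 | 0 | | |
| | $A_7$ | 1 | 2 | 0,2,2 | 0,2,2,4,4 | 0,2 | | |
| | $3A_1+D_4$ | 2 | 1 | 2,22 | 2 | – | | |
| | $7A_1$ | 3 | | 22 | – | – | | |
| $D_7$ | $2A_1+D_5$ | 1 | 0 | 0,2 | 0 | | | |
| | $A_3+D_4$ | 1 | 1 | 0,2,2 | 0,2 | | | |
| | $4A_1+A_3$ | 2 | 0,1 | 2,2,2,22 | 2 | | | |
| $E_8$ | $A_8$; $A_2+E_6$; $2A_4$ | 0 | | 0 | 0 | | | |
| | $4A_2$ | 0 | | 0 | – | | | |
| | $A_1+E_7$; $A_3+D_5$; $A_1+A_2+A_5$ | 1 | 0 | 0,2 | 0 | | | |
| | $D_8$ | 1 | 1 | 0,2,2 | 0,2 | | | |
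| | $A_1+A_7$ | 1 | 1 | 0,2,2 | 0,2,4 | | | |
| | $2D_4$ | 2 | 1 | 2,2,22 | 2 | | | |
| | $2A_1+D_6$; $2A_1+2A_3$ | 2 | 0,1 | 2,2,2,22 | 2 | | | |
| | $4A_1+D_4$ | 3 | | 22,22 | – | | | |
| | $8A_1$ | 4 | | 222 | – | | | |
| $D_8$ | $2A_1+D_6$; $2D_4$ | 1 | | 0,2 | | | | |
| | $A_3+D_5$ | 1 | | 0,2,2,4 | | | | |
| | $4A_1+D_4$ | 2 | | 2,2 | | | | |
| | $2A_1+2A_3$ | 2 | | 2,2,2,22,22,4,42 | | | | |
| | $8A_1$ | 3 | | 22 | | | | |
| $D_9$ | $2A_1+D_7$; $D_4+D_5$ | 1 | | 0 | | | | |
| | $A_3+D_6$ | 1 | | 0,2 | | | | |
| | $4A_1+D_5$ | 2 | | – | | | | |
| | $2A_1+A_3+D_4$ | 2 | | 2,2 | | | | |
| | $3A_3$ | 2 | | 2,22 | | | | |
| | $6A_1+A_3$ | 3 | | – | | | | |

**Corollary 1.4.** *Exactly 175 of the 184 pairs occur on surfaces.*

We describe $\overline M_\rho$ by an overlattice $S$ of $R$ and a map $\gamma\colon S\to L/2L$. Two observations make these data easy to count. First, apart from one exception at the prime 3, the genus test reduces to the condition that $\ker\gamma/2S$ embed in a hyperbolic plane over $\mathbb F_2$ (Theorem 4.4). Second, the quadratic form that controls the choice of $\gamma$ inside $E_8/2E_8$ is anisotropic (Lemma 5.2). It therefore has dimension at most 2, and a few explicit reflections identify the choices. A finite inspection remains, and it is carried out in Section 5.

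Several ingredients are not new. The use of the Vinberg chamber to find $P$, and the passage from lattices to surfaces by the Torelli theorem, follow [Sh]; we reprove what we need. The map $\gamma$ is the gluing map behind Nikulin's root invariant [N3], which Brandhorst and González-Alonso [BG] also study in $L/2L$. Moving subdiagrams by longest elements goes back to Howlett [Ho] and Deodhar [De], and is also a step of the algorithm in [Sh].

Section 2 collects facts about lattices, and Section 3 proves Theorem 1.1. Section 4 gives the criterion for geometric realizability. Section 5 applies it to prove Theorem 1.3.

## 2. Preliminaries

### 2.1. Root lattices

Root lattices are negative-definite, and the *norm* of $x$ is $-x^2$. We write $s_r$ for the reflection in a root $r$, and $W(R)$ for the Weyl group. We put $D_2=2A_1$ and $D_3=A_3$.

A *sign change* of a root lattice $R$ is an isometry equal to $\pm1$ on each irreducible component. The *support* of a class in $R^\vee/R$ is the set of components on which it is non-zero. The class is *isotropic* if its vectors have even norm.

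The minimal norms of the non-zero classes are as follows [CS, Ch. 4]:

- $i(l+1-i)/(l+1)$ for the class $i$ of $A_l$;
- $1$ for the vector class $v$ of $D_m$, and $m/4$ for the spinor classes $s,s'$;
- $4/3$ for $E_6$, and $3/2$ for $E_7$.

**Lemma 2.1.** *Let $R$ be a root lattice of rank at most 9.*

1. *If $x\in R^\vee$ has norm 1, then $2x\in R$.*
2. *An isotropic class of order 2 contains a root, unless its support is $8A_1$ or $6A_1+A_3$.*
3. *An isotropic class of odd prime order contains a root and has support $3A_2$, $A_2+A_5$, $A_2+E_6$, $A_8$ or $2A_4$. Up to sign changes, the support determines the subgroup that the class generates.*
4. *An isotropic class of order 4 contains a root and has support $A_1+2A_3$, $A_1+A_7$ or $A_3+D_5$. No isotropic class has order 8.*

*Proof.* (1) Each non-zero component of $x$ has norm at least $1/2$, with equality only in $A_1$. So $x$ lies in $(2A_1)^\vee$, or in a class of minimal norm 1 of a single component. All these classes have order 2.

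(2) On each component, a class of order 2 has minimal norm at most half the rank. The deficit is $0$ for $A_1$, $1/2$ for $A_3$, and at least $1$ otherwise. So minimal norm at least 4 occurs only in the two stated cases.

(3) For order 3, the components $A_2,A_5,E_6,A_8$ contribute $2/3,4/3,4/3,2$. For order 5, $A_4$ contributes $4/5$ or $6/5$. A single $A_6$ or $A_9$ gives a non-integral norm. The assertion follows.

(4) Components of order 4 contribute $m/4$ in $D_m$ with $m$ odd, and $3/2$ in $A_7$. The number of components of the first kind must be even, which leaves the stated cases. A class of order 8 has a norm with denominator 8. ∎

**Lemma 2.2.** *Let $\xi,\eta\in R^\vee$. Suppose that for every root $r$ of $R$ the numbers $\xi\cdot r$ and $\eta\cdot r$ lie in $\{0,\pm1\}$ and have the same parity. Then $\xi=\sigma\eta$ for a sign change $\sigma$.*

*Proof.* We may assume that $R$ is irreducible and $\xi+\eta\ne0$. Let $E$ be the span of the roots $r$ with $r\cdot(\xi+\eta)\neq0$. By hypothesis, $\xi-\eta$ is orthogonal to $E$. Suppose a root $r'$ is orthogonal to $\xi+\eta$ but not to one of these $r$. Then $r\pm r'$ is again one of them for a suitable sign, so $r'\in E$. Thus every root lies in $E$ or $E^\perp$. By irreducibility $E^\perp=0$, so $\xi=\eta$. ∎

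### 2.2. Reduction modulo a prime

For an even lattice $M$, the space $M/pM$ carries the quadratic form $q(x)=x^2/2$. A vector is *singular* if $q$ vanishes on it. An embedding of quadratic spaces is an injective linear map preserving $q$.

Let $U$ be the hyperbolic plane, with isotropic basis $e,f$ and $e\cdot f=1$, and put $U_p=U/pU$. Then $L/pL\cong U_p^5$, and the K3 lattice $\Lambda$ has $\Lambda/p\Lambda\cong U_p^{11}$. Recall that the 120 non-singular vectors of $E_8/2E_8$ are the classes of the roots.

We use the following standard substitute for Nikulin's criterion [N1, Theorem 1.12.2]. See [Kn] for the theorems of Witt and Hasse–Minkowski.

**Lemma 2.3.** *An even lattice $M$ of signature $(1,m)$, $m\le19$, embeds primitively in $\Lambda$ if and only if $M/pM$ embeds in $U_p^{11}$ for every prime $p$.*

*Proof.* Necessity is clear. Conversely, let $\psi\colon M\to\Lambda\otimes\mathbb Z_p$ be injective modulo $p$ and preserve $q$ modulo $p^k$. Write $q(\psi x)-q(x)=p^k\beta(x,x)$ with $\beta$ bilinear. By unimodularity there is a linear map $\chi$ with $\psi x\cdot\chi y=\beta(x,y)$. Then $\psi-p^k\chi$ preserves $q$ modulo $p^{k+1}$. In the limit we obtain a primitive embedding over $\mathbb Z_p$.

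By Hasse–Minkowski we may now assume $M\subset\Lambda\otimes\mathbb Q$. Then $M\otimes\mathbb Z_p$ is a primitive sublattice of $\Lambda\otimes\mathbb Z_p$ for almost all $p$. At the other primes, Witt's theorem lets us replace $\Lambda\otimes\mathbb Z_p$ by an isometric lattice with this property. The resulting lattice is even unimodular of signature $(3,19)$, hence isometric to $\Lambda$. ∎

## 3. The lattice $L_{10}$

### 3.1. Primitive root sublattices

**Proposition 3.1.** *The primitive closure of a root sublattice of $L$ is $W(L)$-conjugate to the span of a subdiagram $\Sigma$ of $E_{10}$. Two ADE-subdiagrams of the same type have conjugate spans. There are 86 non-empty types.*

*Proof.* Choose a real vector $h$ in the positive cone, orthogonal to $R$ and to no root outside $P$. By Vinberg [Vi], the basis $E_{10}$ is a system of simple roots of $L$. So we may move $h$ into the closed fundamental chamber. The roots orthogonal to $h$ then lie in the span of the set $\Sigma$ of simple roots orthogonal to $h$. Hence $R\subset\langle\Sigma\rangle\subset P$. Since $\langle\Sigma\rangle$ is primitive, it equals $P$.

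Let $\Xi$ be a connected ADE-subdiagram adjacent to no vertex of $\Sigma\setminus\Xi$. Its Weyl group provides two moves that preserve the conjugacy class of $\langle\Sigma\rangle$.

- *Sliding.* If $\Xi$ is a chain $A_l$, replace $\Sigma\cap\Xi$ by any subset of $\Xi$ of the same type.
- *Flipping.* If $\Xi$ is $D_5$, $D_9$ or $E_6$, apply its diagram symmetry to $\Sigma\cap\Xi$. Up to sign, this is the action of the longest element.

Define the *size* of $\sum A_{l_i}$ to be $\sum(l_i+1)$. The types occurring in $A_l$ are those of size at most $l+1$. Call $\Sigma$ *full* in the chain if $\Sigma\cap\Xi$ has size $l+1$. If it is not full, sliding vacates either end.

Suppose that $\Sigma\supset\{1,3,4,5\}$. Then $\Sigma$ has exactly one component of type $D$ or $E$. Its type determines its position, except that $D_5$ has two positions, which flipping $\{1,\dots,6\}$ exchanges. The rest of $\Sigma$ slides in a chain. It can be any type of size at most
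$$5,\ 5,\ 3,\ 2,\ 0,\ 0,\ 4,\ 3,\ 2\qquad\text{for}\qquad D_4,\dots,D_9,E_6,E_7,E_8 .$$
This gives $7+7+3+2+1+1+5+3+2=31$ types, each forming one class.

Otherwise $\Sigma$ omits one of $4,5,3,1$, and we reduce in this order.

(a) *$\Sigma$ omits 4.* If it is not full in $\{1\}$, $\{2,3\}$ or $\{5,\dots,10\}$, we can make it omit $1$, $3$ or $5$. Otherwise its type is $A_1+A_2+t$ with $t$ of size 7. There are 4 such types.

(b) *$\Sigma$ omits 5.* If it is not full in $\{2,3,4,1\}$, vacate $1$. If it has type $A_1+A_2$ there, vacate $3$. So suppose that it contains this chain. If it is not full in $\{6,\dots,10\}$, vacate $6$ and flip $\{1,\dots,5\}$, which vacates $1$. If it has a component $A_1$, slide that to $6$ and flip $\{1,\dots,6\}$, which vacates $3$. The 2 types $A_4+A_5$ and $A_4+2A_2$ remain.

(c) *$\Sigma$ omits 3.* If it is not full in $\{1,4,\dots,10\}$, vacate $1$. If it omits $2$, flip $\{1,3,\dots,10\}$, which vacates $1$. Otherwise its type is $A_1+t$ with $t$ of size 9. There are 8 such types.

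(d) *$\Sigma$ omits 1.* It lies in $A_9$ and has one of the 41 non-empty types of size at most 10.

The four lists are disjoint, and within each the type determines $\Sigma$ up to sliding. The total is $31+4+2+8+41=86$. ∎

### 3.2. Sublattices of finite index

We recall the classification of proper root sublattices $R_0$ of finite index in an irreducible root lattice $P_0$, due to Borel–de Siebenthal and Dynkin [BdS, Dy]. There are none in type $A$. In $D_m$ they are the lattices $D_{m_1}\oplus\dots\oplus D_{m_k}$ given by partitions of the coordinates into blocks of sizes $m_i\geq2$. In $E_6,E_7,E_8$ they are those in the second column of Table 1. In every case the type determines $R_0$ up to $W(P_0)$.

*Proof of Theorem 1.1.* By Proposition 3.1, $P$ is a root lattice, is determined by its type, and has at most one component of type $D$ or $E$. By the classification just recalled, $\tau(R)$ then determines $R$ up to $W(P)$. Finally, $R$ determines $\Phi$ up to $W(R)$. This proves (1). The possible $P$ are the spans of the ADE-subdiagrams, which gives (2). In the order of Table 1, the number of pairs with $R\ne P$ is $7+7+10+9+18+6+28+6+7=98$. ∎

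Put $H=P/R=P_0/R_0$, let $C$ be its 2-torsion subgroup, and let $c=\dim C$. We call the non-zero elements of $C$ *words*. We record these familiar glue groups for later use.

For odd $p$, the group $H[p]$ is cyclic except for $4A_2\subset E_8$. If $c=1$, the word is supported on all of $R_0$, with three exceptions: its support is $2A_3$ in $A_1+2A_3$, $A_7$ in $A_1+A_7$, and $A_1+A_5$ in $A_1+A_2+A_5$.

For $P_0=D_m$, the group $C$ consists of the sums of the vector classes of an even number of blocks. For $P_0\neq D_8,D_9$ and $c\ge2$, it is as follows.

| $R_0$ | generators of $C$ | symmetries |
|---|---|---|
| $6A_1$ | $111100,\ 110011$ | $\mathrm{GL}(C)$ |
| $3A_1+D_4$ | $110v,\ 101s$ | $\mathrm{GL}(C)$ |
| $2D_4$ | $vv,\ ss$ | $\mathrm{GL}(C)$ |
| $4A_1+A_3$ | $1100v,\ 0011v$ | exchange of the generators |
| $2A_1+D_6$ | $10s,\ 01s'$ | exchange of the generators |
| $2A_1+2A_3$ | $11v0,\ 110v$ | exchange of the generators |
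| $4A_1+D_4$ | $1100v,\ 1010s,\ 1001s'$ | $\mathfrak S_4$ |
| $7A_1$ | simplex code | $\mathrm{GL}(C)$ |
| $8A_1$ | extended Hamming code | $\mathrm{AGL}_3(\mathbb F_2)$ |

Here $H=C$, except for $2A_1+2A_3\subset E_8$, where $H$ is generated by $C$ and $10ss$. The listed symmetries come from $W(P_0)$. In type $D$ they permute blocks. In $E_7$ and $E_8$ they are diagram automorphisms of $R_0$ preserving $H$, and $\mathrm O(P_0)=W(P_0)$.

## 4. Geometric realizability

Fix $\Phi\subset L$, of rank $n$. Put $V=L/2L$. From now on, a bar over a vector or sublattice of $L$ denotes its image in $V$.

### 4.1. Gluing data

**Definition 4.1.** A *datum* is an even overlattice $S$ of $R$ with a homomorphism $\gamma\colon S\to V$ that preserves $q$ and satisfies $\gamma(y)=\bar y$ for $y\in R$. Its lattice is the even lattice
$$M=\{(x,y)\in L\oplus S\mid \bar x=\gamma(y)\},\qquad (x,y)^2=\tfrac12(x^2+y^2).$$

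Let $G$ be the stabilizer of $R$ in $\mathrm O(L)$. For $g\in G$ and a sign change $\sigma$, the map $(x,y)\mapsto(gx,g\sigma y)$ carries the lattice of one datum to that of another. We call such data *equivalent*.

**Lemma 4.2.** *Let $(x,y)$ be a root of $M$ such that $R+\mathbb Zx$ is negative-definite. Then $y$ is a root and $x=\sigma y$ for a sign change $\sigma$.*

*Proof.* We have $x^2+y^2=-4$. If $y=0$, then $x/2\in L$ has norm 1, which is absurd. If $x=0$, then $\gamma(y)=0$, so $y/2$ lies in $R^\vee$ and has norm 1. By Lemma 2.1(1) we get $y\in R$, hence $y/2\in L$, again absurd. So $x$ and $y$ are roots. Their products with any element of $R$ have the same parity.

Suppose one of them is a root $r$ of $R$. The other is then $\pm r$ or orthogonal to $r$. In the second case $(x,y)-(r,r)$ would be a root with a zero entry. So $x=\pm y$.

If neither lies in $R$, their products with the roots of $R$ are $0$ or $\pm1$. By Lemma 2.2, the projection of $x$ to $R\otimes\mathbb Q$ is $\sigma y$. It has the same norm as $x$, so it equals $x$. ∎

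### 4.2. The datum of a surface

Let $(Y,\rho)$ have the same pair of types as $\Phi$. By Theorem 1.1 we can identify $(S_Y,\Phi_\rho)$ with $(L,\Phi)$, respecting positive cones. Each connected component of the exceptional locus is simply connected, so it has two disjoint lifts to $X$. Order them. This defines an isometric embedding $\phi\colon R(2)\to S_X$, sending each curve to the difference of its two lifts.

Write the elements of $\overline M_\rho$ as $(\pi^*x+\phi(y))/2$. Since $\pi^*S_Y$ is the invariant lattice of the covering involution, we always have $x\in L$, and $y=0$ forces $x\in 2L$. Since $\overline M_\rho$ is even, $x^2+y^2\in4\mathbb Z$. Hence the vectors $y$ form an even overlattice $S$ of $R$, and $\gamma(y)=\bar x$ defines a datum with
$$M=\overline M_\rho,\qquad S/R=Q.$$

**Proposition 4.3.** *Two such surfaces are strongly equivalent if and only if their data are equivalent.*

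*Proof.* A strong equivalence has the form $(x,y)\mapsto(gx,g'y)$ with $g\Phi=\Phi$. For $r\in\Phi$, Lemma 4.2 applied to $(gr,g'r)$ gives $g'r=\pm gr$. Adjacent roots have the same sign, so $g'=g\sigma$.

Conversely, $G$ is generated by $-1$, $W(R)$ and the stabilizer of $\Phi$ in $\mathrm O^+(L)$. The first two fix every datum, because $\gamma(s_ry)=s_r\gamma(y)$ for a root $r\in R$. So an equivalence of data can be realized with $g$ in that stabilizer, and it is then a strong equivalence. ∎

### 4.3. A criterion

For a datum, put $Q=S/R$ and $K=\ker\gamma/2S$. Give $K$ the quadratic form $y^2/4 \bmod 2$.

**Theorem 4.4.** *A datum comes from an RDP-Enriques surface if and only if $\tau(R)\neq A_1+4A_2$ and the following hold.*

- **(R)** *There is no root $y\in S\setminus R$ with $(\sigma y,y)\in M$ for a sign change $\sigma$.*
- **(K)** *$K$ embeds in $U_2$.*

*Proof.* **Step 1: the datum comes from a surface if and only if (R) holds and $M$ embeds primitively in $\Lambda$.**

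Suppose that it comes from $(Y,\rho)$. Then $M$ is primitive in $H^2(X,\mathbb Z)$. A root $(\sigma y,y)$ is effective up to sign, and is orthogonal to the pull-back of an ample class of $\overline Y$. So it is an integral combination of exceptional curves, and $y\in R$.

Conversely, the surjectivity of the period map [BHPV, Ch. VIII] gives a K3 surface $X$ with $S_X\cong M$. Choose $h\in R^\perp$ in the positive cone of $L$. By Lemma 4.2 and (R), the roots of $M$ orthogonal to $(h,0)$ are the $(r,\pm r)$ with $r$ a root of $R$.

Choose $h'\in L\otimes\mathbb Q$ close to $h$ and positive on $\Phi$. Then $(h',0)$ lies inside a Weyl chamber of $M$ whose closure contains $(h,0)$. Changing the marking by $\pm W(M)$, we make this chamber the ample cone. The curves orthogonal to $(h,0)$ are then the simple roots $(r,\pm r)$, $r\in\Phi$.

The vectors $(2x,0)$ form a primitive copy of $L(2)$ in $H^2(X,\mathbb Z)$. Its dual is half of itself, so the map equal to $1$ on it and $-1$ on its complement is integral. This is a Hodge isometry fixing an ample class. By the Torelli theorem it comes from a non-symplectic involution. Such an involution with invariant lattice $L(2)$ has no fixed points [N2].

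On the Enriques quotient, the curves $(r,\pm r)$ map to smooth rational curves with classes $\Phi$. Contracting them [Ar] gives a surface with $\overline M_\rho=S_X=M$.

It remains to apply Lemma 2.3, assuming (R).

**Step 2: the prime 2.** The vectors $(2x,0)$ span a totally singular copy $V'$ of $V$ in $M/2M$, with quotient $S/2S$. We have $(2x,0)\cdot(x',y)\equiv\bar x\cdot\gamma(y)$, so $V'^\perp/V'=K$.

Write $V'=V_0\oplus V_1$ with $V_0=\gamma(S)^\perp$, and put $d=\dim V_1$. Then $V_0$ is the intersection of $V'$ with the radical, so $V_1$ lies in a subspace $U_2^d$. Therefore
$$M/2M\cong U_2^d\perp V_0\perp K,\qquad \dim V_0=10-d.$$
By Witt's theorem, this embeds in $U_2^{11}$ exactly when $K$ embeds in $U_2$.

**Step 3: odd primes.** Up to scaling, $M/pM\cong U_p^5\perp S/pS$. So the condition is that $S/pS$ embed in $U_p^6$. Let $\ell$ be the dimension of its radical. The condition holds if $n+\ell\le11$ and fails if $n+\ell\ge13$.

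The $p$-part of $\det R$ is at most $p^4$. So if $p$ divides $|Q|$, then $\ell\le2$ and the condition holds.

Otherwise $S/pS=R/pR$, which maps to $L/pL$ with kernel isomorphic to $H[p]$. If this kernel is cyclic, choose a linear form $\lambda$ that is injective on it. Then $y\mapsto(y,\lambda(y)e)$ is an embedding in $L/pL\perp U_p$.

There remains $R_0=4A_2\subset E_8$ with $p=3$. All four supports $3A_2$ occur in $H$, so (R) forces $Q[3]=0$; see Lemma 5.1. If $R=4A_2$, then $R/3R$ is the sum of $U_3^2$ and a radical of dimension 4, and it embeds. If $R=A_1+4A_2$, then $n+\ell=13$. ∎

## 5. The complete list

We count the equivalence classes of data satisfying (R) and (K).

### 5.1. Reduction to linear algebra

If $\alpha\in S$ and $2\alpha\in R$, then $\overline{2\alpha}=\gamma(2\alpha)=0$, so $\alpha\in L$. Thus $Q[2]\subset C$. Doubling identifies $C$ with the kernel of $R/2R\to V$, and identifies $C/Q[2]$ with a totally singular subspace of $K$. Hence
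$$\dim K=c-\dim\big(\gamma(S)/\bar R\big),\qquad\text{and (K) implies }\ \dim Q[2]\ge c-1. \tag{5.1}$$
Conversely, (K) holds whenever $\dim K\le1$. In particular, **the datum with $Q=0$ satisfies (R) and (K) exactly when $c\le1$.**

Put $N=\bar R^\perp\subset V$. Let $a$ be a word, $\alpha\in P$ a representative, and $\alpha_i$ its projections to the components of $R$. Define
$$q_a(w)=q(w)+w\cdot\bar\alpha\quad(w\in N),\qquad Z_a=\big\langle\,\overline{2\alpha_i}\,\big\rangle_i\subset N\cap\bar R .$$
These do not depend on $\alpha$. The form $q_a$ vanishes on $Z_a$ and descends to $N/Z_a$.

A datum defines a linear map
$$u\colon Q[2]\to N,\qquad u(a)=\gamma(\alpha)-\bar\alpha,\qquad\text{with } q_a(u(a))=0 .$$
When $Q\subset C$, the data with group $Q$ correspond bijectively to such maps. The group $G$ acts on them naturally, and the sign change on the $i$-th component adds $\overline{2\alpha_i}$ to $u(a)$.

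**Lemma 5.1.** *Condition (R) holds if and only if both of the following hold.*

1. *No class of odd prime order in $Q$ has the same support as such a class in $H$.*
2. *$u(a)\notin Z_a$ for every word $a\in Q$ that contains a root.*

*Proof.* For fixed $\sigma$, the $y\in S$ with $(\sigma y,y)\in M$ form a group containing $R$. By Lemma 2.1, if this group contains a root outside $R$, it contains one of prime order modulo $R$. For odd order, $(\sigma y,y)\in M$ just means $\sigma y\in P$, and Lemma 2.1(3) gives the first condition. For order 2 it means $u(a)=\overline{\sigma y-y}$, and these vectors run through $Z_a$. ∎

**The odd part.** The map $\gamma$ extends uniquely across an overlattice of odd index, and $K$ is unchanged. So the odd part of $Q$ can be chosen independently of the rest of the datum.

Compare Lemma 2.1(3) with the lists of Section 3. A support not occurring in $H$ is available for the eight primitive types of Theorem 1.3(1). Otherwise it is available only for
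$$R_1=A_2,\qquad R_0=A_1+A_5,\quad 3A_2,\quad A_2+A_5 .$$
The support is unique, except for $R_0=3A_2$, where $W(E_6)$ permutes the three choices.

The odd part has prime order. Indeed, $|Q|^2$ divides $\det R$, and an isotropic group of order 9 for $4A_2$ contains all four supports. By Lemma 2.1(3), a non-zero odd part is therefore unique up to equivalence. Only for $R_0=A_1+A_5$ can $Q$ also have even order. There the sign change on $A_2$ exchanges the two odd subgroups without affecting the 2-part.

This accounts for all entries $3$, $5$ and $6$. From now on, $Q$ is a non-trivial 2-group.

**Condition (K) for elementary groups.** Let $Q\subset C$ have dimension at least $c-1$, and suppose (K) fails. By (5.1), $c\ge2$ and $\gamma(\alpha)\in\bar R$ for some $\alpha\in S\setminus R$. Changing $\alpha$ by an element of $R$, we get $\gamma(\alpha)=0$, so $\alpha\in2R^\vee$. For $c\ge2$, the only words divisible by 2 in $R^\vee/R$ are those with support $2A_3$. Here $c=2$. So (K) needs checking only when
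$$R_0=2A_1+2A_3\ \text{ or }\ 3A_3,\qquad\text{and}\qquad\gamma(S)=\bar R. \tag{5.2}$$
In that case every word of $Q$ has support $2A_3$.

Call a non-zero vector of $N/Z_a$ on which $q_a$ vanishes a *solution* for $a$. Subject to the check (5.2), the classes with $|Q|=2$ are the $G$-orbits of pairs (word, solution), and they require $c\le2$.

### 5.2. Elementary groups when $P_0\ne D_8,D_9$

By Proposition 3.1 we may write $L=E_8\oplus U$ with $P_0\subset E_8$. The complement $T$ of $P_0$ in $E_8$ is
$$D_4,\ A_3,\ A_2,\ 2A_1,\ A_1,\ \langle-4\rangle,\ 0\qquad\text{for}\qquad P_0=D_4,\ D_5,\ E_6,\ D_6,\ E_7,\ D_7,\ E_8 .$$
Put $r=e-f$. By the same proposition we may assume that $r\in R_1$ if $R_1\ne0$. If $R_1=A_2$, we may assume that $R_1=\langle r,f+t\rangle$ for a root $t\in T$.

Put $N_0=\bar R_0^\perp\cap\bar E_8$, and write $u=u'+u''$ according to $N\subset N_0\oplus\bar U$.

**Lemma 5.2.** *If the word $a$ contains a root, then $q_a$ is anisotropic on $F_a=N_0/Z_a$. Hence $u(a)\notin Z_a$ if and only if $u''(a)\ne0$.*

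*Proof.* Let $\alpha$ be a root in $a$, and let $w\in N_0$ satisfy $q_a(w)=0$. Then $\gamma(\alpha)=\bar\alpha+w$ defines a datum for $R_0$. This vector of $\bar E_8$ is non-singular, so it equals $\bar x$ for a root $x\in E_8$. Lemma 4.2 gives $x=\sigma\alpha$, that is, $w\in Z_a$. ∎

Suppose that the support of $a$ has $k$ components. The only relation among the $k$ vectors $\overline{2\alpha_i}$ is that their sum vanishes, since a proper partial sum of the components of a root has norm strictly between 0 and 2. Hence
$$\delta:=\dim F_a=(8-\operatorname{rank}R_0+c)-(k-1).$$
For $c\le2$, Table 1 lists $\delta$ once for each orbit of words.

Let $J$ be the image of $T$ in $F_a$, and put $j=\dim J$. On $\bar T$ we have $q_a=q$. So Lemma 5.2 gives
$$j=2\ \text{ for } D_4,D_5,E_6,\qquad j=1\ \text{ for } D_6,E_7,\qquad j=0\ \text{ for } D_7,E_8 .$$
The non-zero vectors of $J$ are classes of roots of $T$, and form one $W(T)$-orbit.

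Table 1 shows that $\delta-j$ is 0 or 1. In the second case $F_a\setminus J$ is also one $W(T)$-orbit. It is a single vector if $j=0$, and a pair exchanged by $s_t$ if $j=1$.

**Proposition 5.3.** *Let $c\le2$. The number of classes with $Q=\langle a\rangle$ is as follows.*

| $R_1$ | $0$ | $A_1$ | $A_2$ | $2A_1$ or $A_3$ | $A_1+A_2$ or $A_4$ |
|---|---|---|---|---|---|
| classes | $1+\delta-j$ | $\min(j,1)+\delta-j$ | $1$ if $\delta=2$, else $0$ | $1$ | $0$ |

*Proof.* Let $R_1=0$. By Lemma 5.2, the solutions are $\bar e$, $\bar f$, and $\bar r+w$ with $0\ne w\in F_a$. The reflection $s_r$ exchanges $\bar e$ and $\bar f$. For a root $t\in T$, the reflection $s_{f+t}$ takes $\bar r+\bar t$ to $\bar e$. So the solutions in the image of $\bar P^\perp=\bar T+\bar U$ form one orbit. The others, if any, form a second.

Let $R_1=A_1$. The solutions are the $\bar r+w$ with $w\neq0$. The two cases $w\in J$ and $w\notin J$ occur together only when $j=1$ and $\delta=2$. They are then inequivalent, because $\bar r+\bar t$ is the only solution in $\bar P$. Indeed, $\bar P_0=\bar T^\perp\cap\bar E_8$ contains $\bar t$, and the other two vectors of $F_a$ are not orthogonal to $\bar t$.

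Let $R_1=A_2$. The solutions are the $\bar r+w$ with $w\cdot\bar t=1$. They exist only for $\delta=2$, when there are two. The isometry equal to $-s_t$ on $E_8$ and $1$ on $U$ lies in $G$ and exchanges them.

In the remaining cases $\delta=2$, so $\dim N/Z_a=4-\operatorname{rank}R_1$. The radical of $R_1/2R_1$ injects into $N/Z_a$ and has the same dimension, and $q_a=q$ on it. It has one non-zero singular vector for $2A_1$ and $A_3$, and none for $A_1+A_2$ and $A_4$.

Finally we check (5.2). As $u''\neq0$, it can occur only for $R_0=2A_1+2A_3$, $R_1=A_1$ and $a=00vv$. Let $r_1/2+\eta_0$ be a root in the class $10ss\in H$, where $r_1$ spans the first $A_1$. The unique solution is $\bar r+\bar r_1$. Since $\overline{2\eta_0}=\bar r_1$, we get $\gamma(r+2\eta_0)=0$. So $K$ is spanned by $r+2\eta_0$ and $2\alpha'$, where $\alpha'$ represents $11v0$. These vectors are singular, and their pairing $2\eta_0\cdot\alpha'$ is odd. Hence $K\cong U_2$. ∎

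**Proposition 5.4.** *Elementary groups $Q$ of order at least 4 occur only for $R_1=0$. There is one class with $|Q|=4$ for each $R_0$ with $c=2$, one for $7A_1$, and two for $4A_1+D_4$. For $8A_1$ there is one class, and it has $|Q|=8$.*

*Proof.* By Lemma 5.2, $u''$ is injective, except that for $8A_1$ its kernel may contain the all-ones word $\mathbf 1$. If $R_1\ne0$, its image lies in $\langle\bar r\rangle$. With (5.1), this proves the first assertion. So let $R_1=0$. Then $|Q|=4$, or else $R=8A_1$, $|Q|=8$ and $\ker u''=\langle\mathbf1\rangle$. The case (5.2) does not occur.

Choose words $a,a'\in Q$ with $u''(a)=\bar e$ and $u''(a')=\bar f$. The reflection $s_r$ exchanges their roles. Let $\alpha,\alpha'$ be roots representing them. By Lemma 5.2, $u'(a)\in Z_a$ and $u'(a')\in Z_{a'}$. After a sign change,
$$u(a)=\bar e,\qquad u(a')=\bar f+\sum\mu_i\,\overline{2\alpha_i'} .$$
The remaining condition on $\langle a,a'\rangle$ is $\gamma(\alpha)\cdot\gamma(\alpha')\equiv\alpha\cdot\alpha'$. It says that $\sum\mu_i\,(2\alpha_i\cdot\alpha'_i)$ is odd.

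Moving $\alpha'$ by $W(R)$, we can make $\alpha_i\cdot\alpha_i'\in\frac12\mathbb Z$ positive on every component common to the two supports. The sum of these numbers is $\alpha\cdot\alpha'\in\{0,1\}$. So the condition can be met exactly when the supports share two components, say $1$ and $2$. We then call the pair $\{a,a'\}$ *linked*, and the condition reads $\mu_1+\mu_2=1$.

Since $\sum\overline{2\alpha_i'}=0$, we may take $\mu_1=1$ and $\mu_2=0$. Sign changes outside the support of $a$ remove the other $\mu_i$. Thus a linked pair determines a unique class on $\langle a,a'\rangle$.

By §3.2, the linked pairs form one orbit for each $R_0$ other than $4A_1+D_4$. There they form two orbits, represented by $\{1100v,11110\}$ and $\{1100v,1010s\}$. These span inequivalent groups $Q$.

For $8A_1$ we must still choose $u(\mathbf1)$ in $N_0=\bar R$. This space has dimension 4, and $q_{\mathbf 1}$ vanishes on it. The products with $\gamma(\alpha)$ and $\gamma(\alpha')$ impose two independent linear conditions. The choices form a coset of the plane spanned by the two roots outside the supports of $a$ and $a'$. The sign changes at those roots permute them transitively. ∎

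### 5.3. Elementary groups when $P=D_8$ or $D_9$

Take $P\subset D_9\subset L$, with $D_9$ primitive and with standard coordinates $\varepsilon_1,\dots,\varepsilon_9$. Every signed permutation of the coordinates lies in $\pm W(D_9)$, and so extends to $L$. The lattice $R$ is given by a partition of the coordinates into blocks. When $P=D_8$, we count $\{9\}$ as an extra block, which belongs to no word.

Put $z=\overline{2\varepsilon_1}\in\bar R$. Then $z^\perp=\bar D_9$. So $N/\langle z\rangle$ is the space of even subsets $I\subset\{1,\dots,9\}$ that are unions of blocks, and
$$q_a(I)=|I|/2+\#\{\text{blocks of }a\text{ contained in }I\}.$$
The space $Z_a$ is spanned by $z$ and the blocks of $a$ of size 2. Denoting blocks by their sizes, we read off the following solutions, up to permuting blocks of equal size.

| $P$ | partition | word | solutions |
|---|---|---|---|
| $D_8$ | $2,6$ | $(2,6)$ | $6$ |
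| | $4,4'$ | $(4,4')$ | $4+4'$ |
| | $3,5$ | $(3,5)$ | $3+5,\ \ 5+1$ |
| | $2,2',4$ | $(2,2')$ | $4$ |
| | | $(2,4)$ | $2'+4$ |
| | $2,3,3'$ | $(2,3)$ | $3+3',\ \ 3'+1$ |
| | | $(3,3')$ | $2+3+3',\ \ 2+3+1,\ \ 2+3'+1$ |
| | $2,2',2'',2'''$ | $(2,2')$ | $2''+2'''$ |
| $D_9$ | $2,7$ or $4,5$ or $2,2',5$ | any | none |
| | $3,6$ | $(3,6)$ | $6$ |
| | $2,3,4$ | $(2,3)$ | $4$ |
| | | $(3,4)$ | $2+4$ |
| | | $(2,4)$ | none |
| | $3,3',3''$ | $(3,3')$ | $3+3'',\ \ 3'+3''$ |
| | $2,2',2'',3$ | $(2,2')$ | none |

**Order 2.** Here $c\le2$, so the partitions with four parts are excluded. For $P=D_8$, a solution lies in $\bar P$ exactly when it avoids the block $1$. This invariant separates any two solutions in a row that are not exchanged by permuting equal blocks.

We check (5.2) for $a=(3,3')$. Take for $\alpha$ the sum of the six coordinate vectors in these two blocks. Then $\gamma(\alpha)\in\bar R$ only for the solution $2+3+3'$. In that case $K$ is spanned by $\varepsilon_1+\dots+\varepsilon_8$ and twice a root in the word $(2,3)$. It is a totally singular plane, so (K) fails. Discarding this solution leaves the entries $2$ of Table 1.

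**Order at least 4.** The partitions $(2,2',5)$, $(2,3,4)$ and $(2,2',2'',3)$ are excluded, because $Q$ would contain a word with no solution. For $(2,2',4)$, the block $4$ would occur in all three non-zero values of $u$, although their sum is zero. Three partitions remain.

*The partition $(2,2',2'',2''')$.* The same argument with the block $2'''$ shows that $Q$ cannot contain both $(2,2')$ and $(2,2'')$. So, up to symmetry, $Q$ is generated by $(2,2')$ and $(2'',2''')$. Their supports are disjoint, so $u$ is unique up to sign changes. Their sum imposes no condition, since it contains no root and its form $q_a$ vanishes on $N$. There is one class.

*The partition $(3,3',3'')$.* Modulo $z$, exactly two choices of solutions for the three words have sum zero. A transposition of blocks exchanges them. Sign changes permute the four lifts of each transitively. There is one class.

*The partition $(2,3,3')$.* Modulo $z$ and the block $2$, the values of $u$ on $(2,3)$ and $(2,3')$ must be distinct. So they are
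$$(3+3',\ 3+1),\qquad(3'+1,\ 3+3'),\qquad\text{or}\qquad(3'+1,\ 3+1). \tag{5.3}$$
Sign changes on the two components $A_1$ normalize the first value. The condition on the word $(3,3')$ then determines the second modulo $z$, and the sign change on $3'$ removes this ambiguity. Exchanging $3$ and $3'$ identifies the first two cases. The third is distinguished by $u(3,3')\in\bar P$. There are two classes.

In none of these cases does (5.2) occur.

### 5.4. Groups with an element of order 4

By Lemma 2.1(4), such an element is represented by a root $\eta\in S$. The class $a$ of $2\eta$ is a word. Since $\gamma(2\eta)=0$, we have $u(a)=\overline{2\eta}$.

Conversely, let $\eta\in R^\vee$ be a root of order 4 with $2\eta\in P$. A datum on $R+\mathbb Z\eta$ is then just a non-singular vector $\gamma(\eta)\in V$ that has the same products with $R$ as $\eta$, modulo 2.

**The case $P_0\subset E_8$.** We need $u''(a)\ne0$, so the support of $\eta$ is not contained in $R_0$. Hence $R_1=\langle r\rangle$ and $\eta=r/2+\eta_0$. Here $\eta_0\in R_0^\vee$ has norm $3/2$, and its support is that of $a$, namely $2A_3$ or $A_7$.

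The lattice $R_0=2A_1+2A_3$ is excluded. There a representative $\alpha'$ of $11v0$ has $\gamma(2\alpha')=0$, while $2\alpha'\cdot\eta$ is odd. So $R_0$ is one of
$$2A_3,\quad A_1+2A_3,\quad A_7,\quad A_1+A_7 .$$
Then $c=1$ and $Q=\mathbb Z/4$, and (R) and (K) hold.

The $\bar U$-component of $\gamma(\eta)$ is $\bar e$ or $\bar f$, and the sign change on $R_1$ exchanges these. So we may write $\gamma(\eta)=\bar e+\bar x$, where $x$ is a root of $E_8$ congruent to $\eta_0$ modulo 2 as a linear form on $R_0$.

*Suppose $x\in R_0$.* Then the class of $\eta_0$ is divisible by 2, so its support is $A_7$. Up to $\pm W(A_7)$, the vector $\eta_0$ is the projection of $(1,1,0^6)$, and then $x=\pm(1,-1,0^6)$. This gives one class for $A_7$ and one for $A_1+A_7$.

*Suppose $x\notin R_0$.* By Lemma 2.2 and a sign change, $x$ projects to $\eta_0$. So $x-\eta_0\in T^\vee$ has norm $1/2$. This excludes $P_0=E_8$. For $P_0=D_6$ or $E_7$, such an $x$ exists exactly when $\eta_0\in P_0^\vee$. It equals $\eta_0+t/2$ for a root $t\in T$, and is unique up to $s_t$.

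Up to $\pm W(R_0)$, there is one vector $\eta_0$ with support $A_7$, and it lies in $E_7^\vee$. There are two with support $2A_3$, in the classes $ss$ and $ss'$. For $P_0=E_7$, exactly one of them lies in $P_0^\vee$. For $P_0=D_6$ both do, and they are exchanged by the element of $W(E_8)$ that negates one coordinate of $D_6$ and one coordinate outside it. This gives one class each for $2A_3$, $A_1+2A_3$ and $A_7$.

The two classes found for $R_0=A_7$ are distinct. Only in the first is $\gamma(S)$ orthogonal to the radical $\langle\bar t\rangle$ of $\bar P_0$.

**The case $P=D_8$ or $D_9$.** By Lemma 2.1(4), the partition is $(3,5)$ or $(2,3,3')$. Using $G$, we may take $\eta=\frac12(\varepsilon_1+\dots+\varepsilon_8)$. Then $u(a)=\{1,\dots,8\}$ does not lie in $Z_a$. Moreover $\gamma(\eta)\cdot z=1$, so $\gamma(S)\ne\bar R$ and (K) holds.

Exactly one of $\gamma(\eta)$ and $\gamma(\eta)+z$ is non-singular. So choosing $\gamma(\eta)$ amounts to choosing the linear form it induces on $\bar D_9=z^\perp$. The linear forms that are non-zero on $z$ are the products with the vectors $\frac12\sum_{i=1}^9\pm\varepsilon_i$. Such a form agrees with $\eta$ on $R$ exactly when the signs are constant on each block.

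Now negate a block by an element of $G$, and compensate on $R$ by a sign change. These operations fix $S$ and permute the forms transitively. So each of the two partitions gives one class with $Q=\mathbb Z/4$.

As $|Q|^2$ divides $\det R$, the only other possibility is $Q=\langle\eta\rangle+C\cong\mathbb Z/4\times\mathbb Z/2$, for $(2,3,3')$. Normalize $\gamma(\eta)$ as above, and let $r_\pm=\varepsilon_1\pm\varepsilon_2$ span the block $2$. We are in the third case of (5.3). So the value of $u$ on $(2,3)$ is $3'+1$ modulo $\langle\bar r_+,\bar r_-\rangle$.

Since $\eta\cdot r_+$ is odd and $\eta\cdot r_-=0$, the product with $\gamma(\eta)$ determines the coefficient of $\bar r_+$ and imposes nothing else. The sign change at $r_-$ fixes $\eta$ and changes the other coefficient. There is one class.

*Proof of Theorem 1.3.* By Theorem 1.1, Proposition 4.3 and Theorem 4.4, the strong equivalence classes are the classes of data satisfying (R) and (K), with $A_1+4A_2$ omitted. Section 5.1 gives part (1) and the entries $0,3,6$ of Table 1. Sections 5.2 and 5.3 give the entries $2,22,222$. Section 5.4 gives the entries $4,42$.

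There are $86+8=94$ classes with $R=P$. Summing Table 1 over each $P_0$ gives
$$12+12+18+17+29+13+44+18+8=171$$
further classes. The total is $265$. ∎

Corollary 1.4 follows, since Table 1 has nine dashes.
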